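\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cf{\mathbf{1}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\fa{\mathfrak{a}}
\newcommand\eps{\varepsilon}
\newcommand\vrh{\varrho}
\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ka{\kappa}
\newcommand\Ga{\Gamma}
\newcommand\si{\sigma}
\newcommand\sA{\sqrt{A}}
\newcommand\ov{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
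\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\grad}{\nabla}

\numberwithin{equation}{section}

\begin{document}

\title[Spectral multipliers for Maxwell operators]{A short proof of the
$L^p$-spectral multiplier theorem for Maxwell operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of P.C.\ Kunstmann and M.\ Uhl on
$L^p$-spectral multipliers for Maxwell operators with bounded measurable
coefficients. It needs no heat semigroup bounds, no Hardy spaces, and no
elliptic regularity theory on Lipschitz domains. The argument also applies to
the Stokes operator with Hodge boundary conditions and to the Lam\'e system.
\end{abstract}

\maketitle

\section{Introduction}

Every bounded Borel function $F$ of a self-adjoint operator $A\geq0$ in $L^2$ is
a bounded operator. Whether $F(A)$ is also bounded in $L^p$ depends on the
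smoothness of $F$ and on the nature of $A$. For an elliptic system with rough
coefficients on a rough domain one can expect this only for $p$ in some interval
around $2$, and pointwise kernel bounds are not available.

A basic example comes from electrodynamics. Let $\Om\subset\R^3$ be a bounded
Lipschitz domain with perfectly conducting walls, filled with a medium whose
permittivity $\eps(\cdot)$ is merely measurable, bounded, and uniformly positive
definite. Time-harmonic magnetic fields in $\Om$ are eigenfunctions of the
\emph{Maxwell operator} $M=\rot\eps(\cdot)^{-1}\rot$. This is the
divergence-free part of the operator $A$ given by the form
\begin{align}\label{form}
\fa(u,v):=\int_\Om\eps(\cdot)^{-1}\rot u\cdot\ov{\rot v}\,dx
+\int_\Om\div u~\ov{\div v}\,dx
\end{align}
on the space $V(\Om)$ of $L^2$-fields with divergence and rotation in $L^2$ and
vanishing normal component. P.C.\ Kunstmann and M.\ Uhl (\cite[Theorems 3.8 and
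3.9]{KU}) proved that $F(A)$ and $F(M)$ are $L^p$-bounded for $p\in(3/2,3)$ if
$F$ satisfies a H\"ormander condition of order $s>3|1/p-1/2|$. The purpose of
this paper is a simpler proof of this result, with the same hypotheses and the
same range of $p$ and $s$ (cf.\ Theorem \ref{main}).

The proof in \cite{KU} has three components. Davies' perturbation method gives
off-diagonal bounds for $e^{-tA}$, $\div e^{-tA}$, and $\rot e^{-tA}$. They are
upgraded to generalized Gaussian estimates by a localized and rescaled form of
the embedding $V(\Om)\hookrightarrow H^{1/2}(\Om,\C^3)$ (\cite{Co,MMT}), which
comes from the harmonic analysis of boundary value problems on Lipschitz
domains. Finally, one quotes a general multiplier theorem, obtained in
\cite{KU2} by interpolation of Hardy spaces adapted to $A$. The results of
\cite{COSY} may be quoted instead.

We use none of these components. The regularity theory is replaced by a single
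integration by parts: if a field is translated along a direction pointing into
the domain, it changes by a gradient plus a term controlled by its rotation, and
the boundary condition says precisely how to integrate against a gradient (cf.\
Lemma \ref{translation}). This yields an $L^2\to L^q$ bound for the resolvent of
$A$ for all $q\in(2,3)$. The energy inequality shows that waves travel with
finite speed (cf.\ Lemma \ref{wave}). From these two facts we derive the
multiplier estimate directly, by a Calder\'on-Zygmund decomposition whose parts
are all estimated in $L^2$ (cf.\ Theorem \ref{abstract}). Apart from the spectral
theorem and basic facts on Sobolev spaces, the proof of Theorem \ref{main}
quotes only the Hardy-Littlewood maximal theorem, the Whitney decomposition, and
the Marcinkiewicz interpolation theorem. The origins of the ideas involved are
discussed in Remarks \ref{credit1} and \ref{credit2}.

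The remainder of the paper is not needed for Theorem \ref{main}. It shows that
the generalized Gaussian $(3/2,3)$-estimates of \cite[Theorem 3.2]{KU} follow
quickly as well, even with a slightly larger range of exponents, if one quotes
the $L^q$-boundedness of the Helmholtz projection (cf.\ Theorem \ref{endpoint}).
The Stokes operator and the Lam\'e system are treated in Sections 4 and 5.

\smallskip
Functions on an open subset of $\R^3$ are always extended by zero, and
derivatives are taken \emph{before} extending. We write $\|\cdot\|_p$ for the
$L^p$-norm, $(\cdot,\cdot)$ for the inner product of $L^2$,
$\|\cdot\|_{p\to q}$ for operator norms, $p'$ for the conjugate exponent, and
$|E|$ for Lebesgue measure. The notation $a\lesssim b$ means $a\leq Cb$, where
$C$ may depend on the domain, the operator, the exponents, and the fixed
auxiliary functions. For an exponent $q\in(2,\infty]$ we always put
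$$
\ka:=3\Bigl(\frac12-\frac1q\Bigr)\,.
$$

\section{Spectral multiplier theorems}

In this section $\Om\subset\R^3$ is any bounded open set and $A$ is a
non-negative, self-adjoint operator on $L^2(\Om,\C^3)$. Fix
$0\leq\om\in C_c^\infty(1/4,1)$ with $\sum_{n\in\Z}\om(2^{-n}\la)=1$ for
$\la>0$. A bounded Borel function $F\colon[0,\infty)\to\C$ satisfies the
\emph{H\"ormander condition} of order $s>0$ if
$$
N_s(F):=\sup_{n\in\Z}\|\om F(2^n\cdot)\|_{C^s}+|F(0)|<\infty\,.
$$
Conditions of this kind originate in the work of L.\ H\"ormander (\cite{Ho}) on
Fourier multipliers. Multiplier theorems for general operators were obtained by
X.T.\ Duong, E.M.\ Ouhabaz, and A.\ Sikora (\cite{DOS}) from Gaussian kernel
bounds, and by S.\ Blunck (\cite{Bl}) from generalized Gaussian estimates. The
order $s$ required by Blunck was lowered in \cite{COSY,KU2}. We work with the
following two properties.

\begin{definition}
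A bounded operator $T$ on $L^2(\Om,\C^3)$ has \emph{reach} $r$ if $Tf=0$ a.e.\
on $\{\dist(\cdot,K)>r\}$ whenever $f$ vanishes outside a closed set $K$. We say
that $A$ has property (W) if, for some $c>0$, the operator $\cos(t\sA)$ has
reach $ct$ for all $t>0$. We say that $A$ has property (S$_q$), where
$q\in(2,\infty]$, if
$$
\bigl\|(1+t^2A)^{-1}\bigr\|_{2\to q}\lesssim t^{-\ka}\qquad(0<t\leq1).
$$
\end{definition}

Reaches add up under composition, and they are preserved by linear combinations
and strong limits. Property (W) is checked by the classical energy method.

\begin{lemma}\label{wave}
Let $D$ be a closed operator from $L^2(\Om,\C^3)$ to $L^2(\Om,\C^4)$ with dense
domain $V$. Suppose that for all $u\in V$ and all locally Lipschitz
$w\colon\R^3\to\R$
\begin{align}\label{comm}
wu\in V\qquad\mbox{and}\qquad|D(wu)-wDu|\leq c\,|\grad w|\,|u|\quad\mbox{a.e.}
\end{align}
Then $A=D^*D$ has property {\rm(W)}.
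\end{lemma}

\begin{proof}
Let $f\in V$ and $u(t):=\int_0^t\cos(\tau\sA)f\,d\tau$. Since $V$ is the domain
of $\sA$, the spectral theorem gives $u\in C^1(\R,V)\cap C^2(\R,L^2)$ and
$u''=-Au$. Put $w:=e^{\vrh\dist(\cdot,K)}$ with $\vrh>0$ and
$E(t):=\int_\Om w\,(|u'|^2+|Du|^2)\,dx$. Then
$$
E'=2\Re\bigl(Du,\,wDu'-D(wu')\bigr)
\leq2c\vrh\int_\Om w\,|Du|\,|u'|\,dx\leq c\vrh E\,.
$$
Hence $\int w\,|\cos(t\sA)f|^2\,dx\leq e^{c\vrh t}\int w\,|f|^2\,dx$ for $t>0$,
and by density this holds for all $f\in L^2$. If $f$ vanishes outside $K$, it
reads $\int e^{\vrh(\dist(x,K)-ct)}|\cos(t\sA)f|^2\,dx\leq\|f\|_2^2$. Now let
$\vrh\to\infty$.
\end{proof}

\begin{theorem}\label{abstract}
Assume that $A$ has the properties {\rm(W)} and {\rm(S$_q$)}. Let $p\in(q',q)$
and $s>3|1/p-1/2|$. Then $\|F(A)\|_{p\to p}\lesssim N_s(F)$ for every bounded
Borel function $F\colon[0,\infty)\to\C$.
\end{theorem}

\begin{proof}
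By H\"older's inequality and $\|(1+t^2A)^{-1}\|_{2\to2}\leq1$, property (S$_q$)
persists if $q$ is decreased. Decreasing first $q$ and then $s$, we may thus
assume that $q<\infty$, $\ka<s<2$, and $s\neq1$, while still $p\in(q',q)$. Let
$N_s(F)\leq1$ and $p_0:=q'$. We shall prove
\begin{align}\label{weak}
\bigl|\{|F(A)f|>\al\}\bigr|\lesssim\al^{-p_0}\|f\|_{p_0}^{p_0}
\qquad(f\in L^2(\Om,\C^3),\ \al>0).
\end{align}
The theorem then follows by Marcinkiewicz interpolation with the $L^2$-bound
and, for $p>2$, by duality, as $F(A)^*=\ov F(A)$.

\smallskip
{\bf Step 1:} We split the even function $m(\la):=F(\la^2)$, $\la\in\R$. Choose
an even function $0\leq\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$ and
$\varphi(0)=1/(2\pi)$, and put, for $r>0$,
$$
\Phi(\la):=\int_\R\varphi(\tau)\cos(\tau\la)\,d\tau\,,\qquad
m_r(\la):=\int_\R m(\la-\tau/r)\,\Phi(\tau)\,d\tau\,.
$$
Then $\Phi$ is an even Schwartz function with $\Phi(0)=\int\Phi=1$ and
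$\Phi\geq\cos1>1/2$ on $[-1,1]$. By (W), the operator $\Phi(r\sA)$ has reach
$cr$. So does $m_r(\sA)$. Indeed, for integrable $m$ one has
$m_r(\la)=\int\varphi(\tau/r)\widehat m(\tau)\cos(\tau\la)\,d\tau$. In general,
one replaces $m$ by $m\cf_{[-R,R]}$ and lets $R\to\infty$, which gives bounded
pointwise convergence to $m_r$ and hence strong convergence of the operators.

We have $|m|\lesssim1$. Moreover, for $\la>0$ and $x\in[1/2,3/2]$,
$$
m(\la x)=\sum_{n:\ 1/9<2^{-n}\la^2<4}\bigl(\om F(2^n\cdot)\bigr)(2^{-n}\la^2x^2)\,,
$$
so that the functions $m(\la\,\cdot)$ are bounded in $C^s[1/2,3/2]$. Therefore
$$
|m(\la+h)+m(\la-h)-2m(\la)|\lesssim|h/\la|^s
$$
for $|h|\leq\la/2$, and trivially for all other $h\in\R$. Taking $h=\tau/r$ and
integrating against the even function $\Phi(\tau)$, we find
$|m(\la)-m_r(\la)|\lesssim\min\{1,(r\la)^{-s}\}$. With
$e_r:=(m-m_r)(1-\Phi(r\,\cdot))$ we arrive at
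\begin{align}
m&=m\,\Phi(r\,\cdot)+m_r\,(1-\Phi(r\,\cdot))+e_r\,,\label{split}\\
|e_r(\la)|&\lesssim\min\{r\la,(r\la)^{-s}\}\quad(\la>0),\qquad e_r(0)=0\,.
\label{error}
\end{align}
The middle term in \eqref{split}, evaluated at $\sA$, has reach $2cr$.

\smallskip
{\bf Step 2:} We split $f$. Let $U\subset\R^3$ be the open set on which the
uncentered maximal function of $|f|^{p_0}$ exceeds $\al^{p_0}$. Then
$|U|\lesssim\al^{-p_0}\|f\|_{p_0}^{p_0}$ and $|f|\leq\al$ a.e.\ outside $U$. We
may assume $|U|\leq1$, since otherwise $|\Om|\lesssim|U|$ and \eqref{weak} is
trivial. By Whitney's theorem (\cite[Section VI.1]{St}), $U$ is a union of
non-overlapping dyadic cubes $Q$ whose side lengths $\ell(Q)$ are comparable to
$\dist(Q,\R^3\setminus U)$, and the concentric cubes $\frac98Q$ lie in $U$ and
have bounded overlap. As $Q$ is contained in a ball of comparable volume that
meets $\R^3\setminus U$, the function $f_Q:=\cf_Qf$ satisfies
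$\|f_Q\|_{p_0}\lesssim\al|Q|^{1/p_0}$.

Fix $k_0\in\N$ with $2^{k_0}\geq32c$ and put $r_Q:=2^{-k_0}\ell(Q)\leq1$. An
operator of reach $2cr_Q$ maps $f_Q$ to a function supported in $\frac98Q$.
Since $(1+\la^2)\Phi(\la)$ is bounded, (S$_q$) and duality give
$\|\Phi(t\sA)\|_{p_0\to2}\lesssim t^{-\ka}$ for $0<t\leq1$. In view of
$|Q|^{2/p_0}=\ell(Q)^{2\ka}|Q|$, we obtain for $0<t\leq r_Q$
\begin{align}\label{local}
\supp\Phi(t\sA)f_Q\subset\tfrac98Q\,,\qquad
\bigl\|\Phi(t\sA)f_Q\bigr\|_2^2\lesssim(r_Q/t)^{2\ka}\,\al^2|Q|\,.
\end{align}
Define
$$
g:=\cf_{\Om\setminus U}f+\sum_Q\Phi(r_Q\sA)f_Q\,,\qquad
b_k:=\sum_{r_Q=2^{-k}}f_Q\,,\qquad
\beta_k:=\al\Bigl(\sum_{r_Q=2^{-k}}|Q|\Bigr)^{1/2}.
$$
By \eqref{local} and the bounded overlap, the series for $g$ converges in $L^2$,
and
\begin{align}
\|g\|_2^2&\lesssim\al^{2-p_0}\|f\|_{p_0}^{p_0}+\al^2|U|\,,\label{good}\\
\bigl\|\Phi(2^{-j}\sA)b_k\bigr\|_2&\lesssim2^{(j-k)\ka}\beta_k
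\qquad(j\geq k).\label{scale}
\end{align}

\smallskip
{\bf Step 3:} We sum over the scales. Let $\Pi_n:=\cf_{(2^{n-1},2^n]}(\sA)$ for
$n\in\Z$, and $j:=\max\{n,k\}$. On the interval $(2^{n-1},2^n]$ we have
$\Phi(2^{-j}\cdot)\geq1/2$. Thus \eqref{error} and \eqref{scale} yield
$$
\bigl\|\Pi_n\,e_{2^{-k}}(\sA)b_k\bigr\|_2
\lesssim\min\{2^{n-k},2^{-(n-k)s}\}\,\bigl\|\Phi(2^{-j}\sA)b_k\bigr\|_2
\lesssim2^{-\delta|n-k|}\beta_k\,,
$$
where $\delta:=\min\{1,s-\ka\}>0$. The projections $\Pi_n$ are mutually
orthogonal and $e_r(0)=0$. By Young's inequality on $\Z$, the series
$z:=\sum_ke_{2^{-k}}(\sA)b_k$ therefore converges in $L^2$, with
\begin{align}\label{bad}
\|z\|_2^2\lesssim\sum_n\Bigl(\sum_k2^{-\delta|n-k|}\beta_k\Bigr)^2
\lesssim\sum_k\beta_k^2=\al^2|U|\,.
\end{align}
Finally, apply \eqref{split} with $r=r_Q$ to each $f_Q$ and sum. The middle terms
are supported in $U$, so that
$$
F(A)f=F(A)g+z\qquad\mbox{a.e.\ outside }U.
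$$
By Chebyshev's inequality, the left-hand side of \eqref{weak} is at most a
constant times $|U|+\al^{-2}(\|g\|_2^2+\|z\|_2^2)$. Now \eqref{good} and
\eqref{bad} finish the proof.
\end{proof}

\begin{remark}\label{credit1}
(1) The statement of Theorem \ref{abstract} is not new. In substance it is a
special case of results of P.\ Chen, E.M.\ Ouhabaz, A.\ Sikora, and L.\ Yan
(\cite[Theorem A and Proposition 2.3]{COSY}). They first prove $L^p$-bounds for
compactly supported multipliers and then adapt an argument of A.\ Carbery. The
proof above needs neither step.

(2) Estimating the bad part of a Calder\'on-Zygmund decomposition in $L^2$ is an
idea of C.\ Fefferman (\cite{Fe}). It was developed for Bochner-Riesz means by
M.\ Christ (\cite{Ch}) and T.\ Tao (\cite{Ta}) and, for abstract operators, in
\cite[Theorem C]{COSY}, whose method is the closest to ours. The use of (W) goes
back to \cite{CGT}, and the modified good function $g$ appears in \cite{Si}.
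\end{remark}

\section{The Maxwell operator}

For an open set $G\subset\R^3$ let $V(G)$ be the space of all
$u\in L^2(G,\C^3)$ whose distributional divergence and rotation are square
integrable and for which
\begin{align}\label{bc}
(u,\grad g)=-(\div u,g)\qquad\mbox{for all }g\in H^1(G,\C)\,.
\end{align}
This is the usual meaning of the boundary condition
$\nu\cdot u|_{\partial G}=0$. The space $V(G)$ is complete for the norm
$\|u\|_V:=\|u\|_2+\|\div u\|_2+\|\rot u\|_2$. We begin with the key estimate, on
the region above a Lipschitz graph.

\begin{lemma}\label{translation}
Let $G=\{x\in\R^3:\,x_3>\psi(x_1,x_2)\}$, where $\psi$ has Lipschitz constant
$\Lambda$. Then, for all $v\in V(G)$ and $h\in\R^3$,
$$
\|v(\cdot+h)-v\|_{L^2(\R^3)}^2\lesssim|h|\,\|v\|_2\,\|v\|_V\,.
$$
\end{lemma}

\begin{proof}
First let $h$ belong to the cone $\Ga:=\{h:\,h_3\geq\Lambda|(h_1,h_2)|\}$, so
that $G+\tau h\subset G$ for $\tau\geq0$. Put
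$$
g_h:=\int_0^1h\cdot v(\cdot+\tau h)\,d\tau\,,\qquad
w_h:=\int_0^1h\times(\rot v)(\cdot+\tau h)\,d\tau\,.
$$
The identity $\grad(h\cdot v)=(h\cdot\grad)v+h\times\rot v$ holds for
distributions on $G$. Translating it by $\tau h$ and integrating over
$\tau\in[0,1]$, we get
\begin{align}\label{homotopy}
\grad g_h=v(\cdot+h)-v+w_h\qquad\mbox{in }G\,.
\end{align}
In particular, $g_h\in H^1(G,\C)$. Since translations preserve the norm of
$L^2(\R^3)$ and $v$ vanishes outside $G$, \eqref{homotopy} and \eqref{bc} give
\begin{align*}
\tfrac12\|v(\cdot+h)-v\|_{L^2(\R^3)}^2
&=\Re\bigl(v,v-v(\cdot+h)\bigr)
=\Re\bigl((v,w_h)+(\div v,g_h)\bigr)\\
&\leq|h|\,\|v\|_2\bigl(\|\rot v\|_2+\|\div v\|_2\bigr)\,.
\end{align*}
An arbitrary $h\in\R^3$ is the difference of the vectors $h+\tilde h$ and
$\tilde h:=(0,0,(\Lambda+1)|h|)$. Both lie in $\Ga$ and have length
$\lesssim|h|$, so the triangle inequality completes the proof.
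\end{proof}

From now on, $\Om\subset\R^3$ is a bounded Lipschitz domain. Thus $\ov\Om$ is
covered by finitely many open balls $B_i$ such that $\Om\cap B_i=G_i\cap B_i$,
where each $G_i$ is, up to a rotation, a set as in Lemma \ref{translation} (a
half-space if $B_i\subset\Om$). We fix real functions
$\chi_i\in C_c^\infty(B_i)$ with $\sum_i\chi_i=1$ on $\Om$. For $u\in V(\Om)$
and real, locally Lipschitz $w$ one has
\begin{align}\label{product}
\rot(wu)=w\rot u+\grad w\times u\,,\qquad\div(wu)=w\div u+\grad w\cdot u\,.
\end{align}
Using $wg$ as a test function in \eqref{bc}, we see that $wu\in V(\Om)$. In the
same way $\chi_iu\in V(G_i)$, with $\|\chi_iu\|_V\lesssim\|u\|_V$.

Let $\eps(\cdot)$ be a function on $\Om$ with values in the positive definite,
hermitian matrices such that
$\eps(\cdot),\eps(\cdot)^{-1}\in L^\infty(\Om,\C^{3\times3})$, and set
$$
Du:=\bigl(\eps(\cdot)^{-1/2}\rot u,\ \div u\bigr)\qquad(u\in V(\Om)).
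$$
The graph norm of $D$ is equivalent to $\|\cdot\|_V$. Hence $D$ is closed, and
$A:=D^*D$ is the non-negative, self-adjoint operator associated with the form
\eqref{form}.

\begin{theorem}\label{WS}
The operator $A$ has the properties {\rm(W)} and {\rm(S$_q$)} for all
$q\in(2,3)$.
\end{theorem}

\begin{proof}
By \eqref{product}, condition \eqref{comm} holds with
$c^2=1+\|\eps(\cdot)^{-1}\|_\infty$, and Lemma \ref{wave} gives (W). For
$u=(1+t^2A)^{-1}f$ we have $\|u\|_2^2+t^2\|Du\|_2^2=(f,u)\leq\|f\|_2^2$.
Therefore (S$_q$) follows from
\begin{align}\label{sobolev}
\|u\|_q\lesssim t^{-\ka}\bigl(\|u\|_2+t\|u\|_V\bigr)
\qquad(u\in V(\Om),\ 0<t\leq1),
\end{align}
and it is enough to prove this for $v:=\chi_iu$ in place of $u$.

Let $\eta_t:=|B(0,t)|^{-1}\cf_{B(0,t)}$ and $v_t:=\eta_t*v$. By Young's
inequality,
\begin{align}\label{young}
\|\eta_t*f\|_q\lesssim t^{-\ka}\|f\|_2\qquad(f\in L^2(\R^3),\ t>0).
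\end{align}
Lemma \ref{translation} gives $\|v-v_t\|_2\lesssim(t\,\|v\|_2\|v\|_V)^{1/2}$, and
so
$$
\|v_t-v_{2t}\|_q=\bigl\|\eta_t*(v-v_{2t})-\eta_{2t}*(v-v_t)\bigr\|_q
\lesssim t^{1/2-\ka}\bigl(\|v\|_2\|v\|_V\bigr)^{1/2}\,.
$$
Since $q<3$ means $\ka<1/2$, we can sum this over $t/2,t/4,\ldots$ in place of
$t$. As $v_t\to v$ in $L^2$ for $t\to0$, we obtain
$$
\|v\|_q\leq\|v_t\|_q+\|v-v_t\|_q
\lesssim t^{-\ka}\Bigl(\|v\|_2+\bigl(t\,\|v\|_2\|v\|_V\bigr)^{1/2}\Bigr)
\lesssim t^{-\ka}\bigl(\|v\|_2+t\|v\|_V\bigr)\,,
$$
which is the desired estimate.
\end{proof}

It remains to pass to divergence-free fields. For $p\in(1,\infty)$ let
$L^p_\si(\Om)$ be the space of all $u\in L^p(\Om,\C^3)$ with $\div u=0$ and
$\nu\cdot u|_{\partial\Om}=0$, i.e.\ with $(u,\grad g)=0$ for all
$g\in W^1_{p'}(\Om,\C)$. By density it suffices to test with
$g\in C_c^\infty(\R^3)$, whence $L^2_\si\cap L^p=L^p_\si\cap L^2$. This space is
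dense in $L^p_\si$. For $p\geq2$ there is nothing to prove. For $p<2$, a field
in $L^{p'}$ that annihilates $L^2_\si$ has the form $\grad g$ with $g\in H^1$.
By Sobolev's embedding $g\in W^1_{p'}$, so the field annihilates $L^p_\si$ too.

Let $\P$ be the orthogonal projection onto $L^2_\si(\Om)$, the \emph{Helmholtz
projection}. It commutes with $A$, by the following argument from \cite{KU}. If
$u\in V(\Om)$, then $u-\P u$ is a gradient, so that $\rot\P u=\rot u$ and
$\P u\in V(\Om)$. Consequently,
$$
\fa(\P u,v)=\bigl(\eps(\cdot)^{-1}\rot u,\rot v\bigr)=\fa(u,\P v)
\qquad(u,v\in V(\Om)).
$$
For $u$ in the domain of $A$ the right-hand side is $(\P Au,v)$, which means
$A\P u=\P Au$.

\begin{definition}
The \emph{Maxwell operator} $M$ is the part of $A$ in the reducing subspace
$L^2_\si(\Om)$.
\end{definition}

\begin{theorem}\label{main}
Let $p\in(3/2,3)$ and $s>3|1/p-1/2|$. There is a constant $C>0$ with the
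following property. If $F\colon[0,\infty)\to\C$ is a bounded Borel function with
$N_s(F)<\infty$, then $F(A)$ and $F(M)$ define bounded operators on
$L^p(\Om,\C^3)$ and $L^p_\si(\Om)$, respectively, and
$$
\|F(M)\|_{L^p_\si\to L^p_\si}\leq\|F(A)\|_{p\to p}
\leq C\Bigl(\sup_{n\in\Z}\|\om F(2^n\cdot)\|_{C^s}+|F(0)|\Bigr)\,.
$$
\end{theorem}

\begin{proof}
Choose $q\in(2,3)$ with $p\in(q',q)$. Theorems \ref{WS} and \ref{abstract} give
the second inequality. The operator $F(M)$ is the restriction of $F(A)$ to
$L^2_\si$. It therefore maps the dense subspace $L^2_\si\cap L^p$ of $L^p_\si$
into itself, and the first inequality follows.
\end{proof}

This completes the proof of the main result. To reach the exponent $q=3$ and to
go beyond it, we quote a theorem of E.\ Fabes, O.\ Mendez, and M.\ Mitrea, which
is also used in \cite{KU}.

\begin{fact}\cite[Theorem 11.1]{FMM}\label{helmholtz}
There is $\delta>0$, depending on the bounded Lipschitz domain
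$\Om\subset\R^3$, such that $\P$ is bounded on $L^q(\Om,\C^3)$ for
$2\leq q<3+\delta$.
\end{fact}

\begin{theorem}\label{endpoint}
Let $q\in(2,6)$ be such that $\P$ is bounded on $L^q(\Om,\C^3)$. Then $A$ has
property {\rm(S$_q$)}, Theorem \ref{main} holds for all $p\in(q',q)$, and $A$
satisfies generalized Gaussian $(q',q)$-estimates: for some $b>0$ and all
$x,y\in\Om$, $r>0$,
$$
\bigl\|\cf_{B(x,r)}e^{-r^2A}\cf_{B(y,r)}\bigr\|_{q'\to q}
\lesssim|\Om\cap B(x,r)|^{-(\frac1{q'}-\frac1q)}
\exp\Bigl(-b\,\frac{|x-y|^2}{r^2}\Bigr)\,.
$$
By Fact \ref{helmholtz}, this applies to $q=3$ and to some $q>3$.
\end{theorem}

\begin{proof}
{\bf Step 1:} We prove \eqref{sobolev} for $v=\chi_iu$, which gives the first
two assertions as before. It suffices to consider
$t<\dist(\supp\chi_i,\partial B_i)$. Let $h\in\Ga\cap B(0,t)$, where $\Ga$ is
the cone belonging to $G_i$, and put
$$
R_h:=v(\cdot+h)+w_h\,,\qquad
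S_h:=v(\cdot-h)+h\int_0^1(\div v)(\cdot-\tau h)\,d\tau\,.
$$
These fields and $g_h$ have compact support in $B_i$, where $\Om$ and $G_i$
coincide. By \eqref{homotopy}, $R_h-v$ is the gradient of an $H^1$-function on
$\Om$. The field $S_h$ vanishes outside $\Om$. By \eqref{bc}, the divergence of
$v$ on $\R^3$ is the zero extension of $\div v$, and this gives $\div(S_h-v)=0$
on $\R^3$. Thus $S_h-v\in L^2_\si(\Om)$, and we conclude that
$$
v=\P R_h+(1-\P)S_h\qquad\mbox{in }\Om\,.
$$
Now take the mean over $h\in\Ga\cap B(0,t)$, a set of measure comparable to
$t^3$. The means of $|R_h|$ and $|S_h|$ are pointwise bounded by a constant
times
$$
\eta_t*|v|+t\int_0^1\eta_{\tau t}*\bigl(|\rot v|+|\div v|\bigr)\,d\tau\,.
$$
Since $q<6$ means $\ka<1$, \eqref{young} yields \eqref{sobolev}.

\smallskip
{\bf Step 2:} We deduce the Gaussian bound from (W) and (S$_q$), following
A.\ Sikora (\cite{Si}). Put $\vrh:=\dist(B(x,r),B(y,r))/(cr)$. Fix a smooth
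function $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$,
and let
$$
H(\la):=\frac1{\sqrt{4\pi}}\int_\R\zeta(\tau^2-\vrh^2)\,e^{-\tau^2/4}
\cos(\tau\la)\,d\tau\,.
$$
Without the factor $\zeta$ this would be $e^{-\la^2}$, and that factor differs
from $1$ only for $|\tau|<\vrh$. By (W), we may thus replace $e^{-r^2A}$ by
$H(r\sA)$ between the two balls. Integration by parts gives
$$
(1+\la^2)^2|H(\la)|\lesssim\int_{\tau^2\geq\vrh^2-1}(1+|\tau|)^4e^{-\tau^2/4}\,d\tau
\lesssim e^{-\vrh^2/8}\,.
$$
Hence, by duality and (S$_q$) with $t:=\min\{r,1\}$,
$$
\|H(r\sA)\|_{q'\to q}\lesssim e^{-\vrh^2/8}\,\|(1+t^2A)^{-1}\|_{2\to q}^2
\lesssim e^{-\vrh^2/8}\,t^{-3(\frac1{q'}-\frac1q)}\,.
$$
It remains to note that $|\Om\cap B(x,r)|\lesssim t^3$ and
$|x-y|^2/r^2\leq2c^2\vrh^2+8$.
\end{proof}

\begin{remark}\label{credit2}
(1) If $\Om$ is convex or has a $C^{1,1}$-boundary, then
$V(\Om)\hookrightarrow H^1\hookrightarrow L^6$ (\cite[Theorems 2.9 and
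2.17]{ABDG}), which is \eqref{sobolev} for $q=6$. Thus Theorem \ref{main} holds
for $p\in(6/5,6)$, and Step 2 above gives generalized Gaussian
$(6/5,6)$-estimates, as in \cite[Corollary 3.3]{KU}.

(2) Translations along an interior cone were used by G.\ Savar\'e (\cite{Sa}) to
gain half a derivative for elliptic equations on Lipschitz domains. Lemma
\ref{translation} combines this idea with Cartan's homotopy formula, of which
\eqref{homotopy} is an instance. It can be viewed as a finite-difference
counterpart of Rellich-type trace estimates (cf.\ \cite{Mo}). We do not know an
earlier source for the lemma in this form.

(3) The means of $R_h$ and $S_h$ are relatives of the regularized Poincar\'e and
Bogovski\u{\i} operators (cf.\ \cite{CM}). A.\ McIntosh and S.\ Monniaux
(\cite{McM}) combined such operators with Hodge projections to obtain a
holomorphic functional calculus in $L^p$.
\end{remark}

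\section{The Stokes operator with Hodge boundary conditions}

Let $\Om$ be a bounded Lipschitz domain and let $\eps(\cdot)$ be the identity
matrix. Then $A$ is the \emph{Hodge-Laplacian} and $M$ is the \emph{Stokes
operator with Hodge boundary conditions}. Theorem \ref{endpoint} already gives a
multiplier theorem for these operators on an open interval containing $[3/2,3]$.
In \cite[Theorem 4.3]{KU} the interval is described by the exponents $q$ for
which the off-diagonal resolvent bounds of M.\ Mitrea and S.\ Monniaux
(\cite{MM1}) hold. These bounds enter there in the two-ball form
\cite[(4.2)]{KU}, of which we need only the case
\begin{align}\label{twoball}
\bigl\|\cf_{B(x,t)}(1+t^2A)^{-1}\cf_{B(y,t)}\bigr\|_{2\to q}
\lesssim t^{-\ka}e^{-b|x-y|/t}\qquad(x,y\in\Om,\ 0<t\leq1)
\end{align}
with some $b>0$.

\begin{lemma}\label{schur}
In the setting of Section 2, \eqref{twoball} implies {\rm(S$_q$)}.
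\end{lemma}

\begin{proof}
Let $(x_i)$ be a maximal $t$-separated family in $\Om$, and partition $\Om$ into
Borel sets $E_i\subset B(x_i,t)$. The sums $\sum_je^{-b|x_i-x_j|/t}$ are bounded
uniformly in $i$ and $t$. For $u=(1+t^2A)^{-1}f$, the inclusion
$\ell^2\subset\ell^q$ and Schur's test give
$$
\|u\|_q^2\leq\sum_i\|\cf_{E_i}u\|_q^2
\lesssim t^{-2\ka}\sum_i\Bigl(\sum_je^{-b|x_i-x_j|/t}\|\cf_{E_j}f\|_2\Bigr)^2
\lesssim t^{-2\ka}\|f\|_2^2\,,
$$
as claimed.
\end{proof}

With this lemma as the source of (S$_q$), the proof of Theorem \ref{main} yields
the following.

\begin{theorem}
Suppose that the Hodge-Laplacian satisfies \eqref{twoball} for some
$q\in(3,\infty]$. Let $p\in(q',q)$ and $s>3|1/p-1/2|$. Then the Stokes operator
$M$ with Hodge boundary conditions satisfies
$\|F(M)\|_{L^p_\si\to L^p_\si}\lesssim N_s(F)$ for every bounded Borel function
$F\colon[0,\infty)\to\C$.
\end{theorem}

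\section{The Lam\'e system}

Finally, let $\Om\subset\R^3$ be any bounded open set, and let $\mu>0$ and
$\mu+\mu'>0$. The \emph{Lam\'e operator} $-\mu\Delta-\mu'\grad\div$ with
Dirichlet boundary conditions is $L:=D^*D$, where now
$$
Du:=\bigl(\sqrt\mu\,\rot u,\ \sqrt{\mu+\mu'}\,\div u\bigr)
\qquad(u\in H^1_0(\Om,\C^3)).
$$
On $H^1_0$ one has $\|\grad u\|_2^2=\|\rot u\|_2^2+\|\div u\|_2^2$. Hence $D$ is
closed, and Sobolev's inequality $\|u\|_6\lesssim\|Du\|_2$ shows that $L$ has
property (S$_6$). Property (W) follows from \eqref{product} and Lemma
\ref{wave}. The larger exponents in \cite[Theorem 5.1]{KU} are those for which
\cite{MM2} provides the bound \eqref{twoball} for $L$. Theorem \ref{abstract}
and Lemma \ref{schur} thus give that result as well.

\begin{theorem}
Let $q=6$, or let $q\in(6,\infty]$ be such that \eqref{twoball} holds with $L$
in place of $A$. Let $p\in(q',q)$ and $s>3|1/p-1/2|$. Then
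$\|F(L)\|_{p\to p}\lesssim N_s(F)$ for every bounded Borel function
$F\colon[0,\infty)\to\C$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ABDG} C.\ Amrouche, C.\ Bernardi, M.\ Dauge, V.\ Girault, \emph{Vector
potentials in three-dimensional non-smooth domains}, Math.\ Methods Appl.\ Sci.\
21 (1998), 823--864.

\bibitem{Bl} S.\ Blunck, \emph{A H\"ormander-type spectral multiplier theorem
for operators without heat kernel}, Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\
(5) 2 (2003), 449--459.

\bibitem{CGT} J.\ Cheeger, M.\ Gromov, M.\ Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J.\ Differential Geom.\ 17 (1982), 15--53.

\bibitem{COSY} P.\ Chen, E.M.\ Ouhabaz, A.\ Sikora, L.\ Yan, \emph{Restriction
estimates, sharp spectral multipliers and endpoint estimates for Bochner-Riesz
means}, J.\ Anal.\ Math.\ 129 (2016), 219--283. Numbering as in arXiv:1202.4052.

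\bibitem{Ch} M.\ Christ, \emph{Weak type endpoint bounds for Bochner-Riesz
multipliers}, Rev.\ Mat.\ Iberoamericana 3 (1987), 25--31.

\bibitem{Co} M.\ Costabel, \emph{A remark on the regularity of solutions of
Maxwell's equations on Lipschitz domains}, Math.\ Methods Appl.\ Sci.\ 12
(1990), 365--368.

\bibitem{CM} M.\ Costabel, A.\ McIntosh, \emph{On Bogovski\u{\i} and regularized
Poincar\'e integral operators for de Rham complexes on Lipschitz domains},
Math.\ Z.\ 265 (2010), 297--320.

\bibitem{DOS} X.T.\ Duong, E.M.\ Ouhabaz, A.\ Sikora, \emph{Plancherel-type
estimates and sharp spectral multipliers}, J.\ Funct.\ Anal.\ 196 (2002),
443--485.

\bibitem{FMM} E.\ Fabes, O.\ Mendez, M.\ Mitrea, \emph{Boundary layers on
Sobolev-Besov spaces and Poisson's equation for the Laplacian in Lipschitz
domains}, J.\ Funct.\ Anal.\ 159 (1998), 323--368.

\bibitem{Fe} C.\ Fefferman, \emph{Inequalities for strongly singular convolution
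operators}, Acta Math.\ 124 (1970), 9--36.

\bibitem{Ho} L.\ H\"ormander, \emph{Estimates for translation invariant
operators in $L^p$ spaces}, Acta Math.\ 104 (1960), 93--140.

\bibitem{KU} P.C.\ Kunstmann, M.\ Uhl, \emph{$L^p$-spectral multipliers for some
elliptic systems}, Proc.\ Edinb.\ Math.\ Soc.\ 58 (2015), 231--253. Numbering as
in arXiv:1209.0694.

\bibitem{KU2} P.C.\ Kunstmann, M.\ Uhl, \emph{Spectral multiplier theorems of
H\"ormander type on Hardy and Lebesgue spaces}, J.\ Operator Theory 73 (2015),
27--69.

\bibitem{McM} A.\ McIntosh, S.\ Monniaux, \emph{Hodge-Dirac, Hodge-Laplacian and
Hodge-Stokes operators in $L^p$ spaces on Lipschitz domains}, Rev.\ Mat.\
Iberoam.\ 34 (2018), 1711--1753.

\bibitem{MMT} D.\ Mitrea, M.\ Mitrea, M.\ Taylor, \emph{Layer potentials, the
Hodge Laplacian, and global boundary problems in nonsmooth Riemannian
manifolds}, Mem.\ Amer.\ Math.\ Soc.\ 150 (2001), no.\ 713.

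\bibitem{MM1} M.\ Mitrea, S.\ Monniaux, \emph{On the analyticity of the
semigroup generated by the Stokes operator with Neumann-type boundary conditions
on Lipschitz subdomains of Riemannian manifolds}, Trans.\ Amer.\ Math.\ Soc.\
361 (2009), 3125--3157.

\bibitem{MM2} M.\ Mitrea, S.\ Monniaux, \emph{Maximal regularity for the Lam\'e
system in certain classes of non-smooth domains}, J.\ Evol.\ Equ.\ 10 (2010),
811--833.

\bibitem{Mo} S.\ Monniaux, \emph{Traces of non regular vector fields on
Lipschitz domains}, in: Oper.\ Theory Adv.\ Appl.\ 250, Birkh\"auser, 2015.

\bibitem{Sa} G.\ Savar\'e, \emph{Regularity results for elliptic equations in
Lipschitz domains}, J.\ Funct.\ Anal.\ 152 (1998), 176--201.

\bibitem{Si} A.\ Sikora, \emph{Riesz transform, Gaussian bounds and the method
of wave equation}, Math.\ Z.\ 247 (2004), 643--662.

\bibitem{St} E.M.\ Stein, \emph{Singular integrals and differentiability
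properties of functions}, Princeton University Press, 1970.

\bibitem{Ta} T.\ Tao, \emph{Weak-type endpoint bounds for Riesz means}, Proc.\
Amer.\ Math.\ Soc.\ 124 (1996), 2797--2805.

\end{thebibliography}

\end{document}
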